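# A short proof of the stochastic estimates for the thin-film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Gvalani and Tempelmayr on the renormalised multi-index model of the stochastic thin-film equation, in every dimension and for their full range of noise regularity. We apply the spectral gap inequality to a Wilsonian effective flux, which has no base point and has finite range. The probabilistic step is then a variance computation, and one exact identity transfers the result to the centred model. The proof uses no reconstruction theorem, no modelled distributions, and no Malliavin derivative of the model.

## 1. The theorem

### 1.1 Setting

The equation is
$$Lu=\nabla\cdot\big(a(u)\nabla\Delta u+b(u)\xi\big)\quad\text{on }\mathbb R^{1+d},\qquad L=\partial_0+\Delta^2 .$$
For $x\in\mathbb R^{1+d}$, $n\in\mathbb N_0^{1+d}$ and $r>0$ put
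$$|x|=|x_0|^{1/4}+\sum_{i\ge1}|x_i|,\qquad |n|=4n_0+\sum_{i\ge1}n_i,\qquad r\cdot x=(r^4x_0,rx_1,\dots,rx_d).$$
Balls $B(x,r)$, homogeneity and degrees of space-time polynomials refer to this scaling. Let $D=d+4$ and fix
$$\alpha\in\big(\max\{0,\tfrac32-\tfrac D4\},1\big)\setminus\mathbb Q,\qquad s=\alpha-3+\tfrac D2 .$$
Let $\Lambda(q)^8$ be the symbol of $LL^*$. Let $H=\dot H^{-s}$, with norm $\|g\|_H=\|(LL^*)^{-s/8}g\|_{L^2}$. Note that $|s|<D/2$.

The noise $\xi$ is an $\mathbb R^d$-valued random tempered distribution satisfying:

* **(A1)** Its law is invariant under translations.
* **(A2)** $\xi\sim O^T\xi(O\,\cdot)$ for every $O\in O(d)$, acting on the space variables.
* **(A3)** $\operatorname{Var}X\le\mathbb E\|\partial X/\partial\xi\|_H^2$ for every integrable cylindrical functional $X$.

Let $\psi_\tau$ be the kernel of $e^{-\tau LL^*}$, and write $\omega=\psi_\tau*\xi$ for the mollified noise.

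Let $\mathcal R$ be the algebra of formal power series in the variables $\mathsf a_k,\mathsf b_k$ $(k\ge0)$ and $\mathsf p_n$ $(n\neq0)$. Monomials are indexed by multi-indices $\beta$, and $e_n$ is the index of $\mathsf p_n$. We use four additive gradings:

| | $\mathsf a_k$ | $\mathsf b_k$ | $\mathsf p_n$ |
|---|---|---|---|
| order $o(\beta)$ | $1$ | $1$ | $0$ |
| noise number $N(\beta)$ | $0$ | $1$ | $0$ |
| weight $w(\beta)$ | $k$ | $k-1$ | $-1$ |
| homogeneity $\lvert\beta\rvert$ | $0$ | $\alpha$ | $\lvert n\rvert$ |

Call $\beta$ *populated* if $\beta=e_n$, or if $w(\beta)=-1$ and $N(\beta)\ge1$. In the second case $|\beta|\notin\mathbb Z$. Let $\mathsf T^*\subset\mathcal R$ consist of the series supported on populated indices.

The derivation $\mathsf S=\sum_k(k+1)(\mathsf a_{k+1}\partial_{\mathsf a_k}+\mathsf b_{k+1}\partial_{\mathsf b_k})$ raises $w$ by one and preserves the other gradings. For $\mathsf f\in\mathbb R[[\mathsf a,\mathsf b]]$ and $u\in\mathcal R$ put
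$$\mathsf f(u)=\sum_{j\ge0}\frac{u^j}{j!}\,\mathsf S^j\mathsf f .$$
Each coefficient is a finite sum. For example, $\mathsf a_0(u)=\sum_k\mathsf a_ku^k$. The flux with counterterm $c\in\mathbb R[[\mathsf a,\mathsf b]]$ is
$$F[u]=\mathsf a_0(u)\nabla\Delta u+\mathsf b_0(u)\,\omega-c(u)\nabla u .$$

**Theorem 1.** *Assume (A1)–(A3) and let $\tau>0$. There are a deterministic $c\in\mathbb R[[\mathsf a,\mathsf b]]$, random $\mathsf T^*$-valued functions $\Pi_x$ with smooth components, and random $\Gamma^*_{xy}\in\operatorname{End}(\mathsf T^*)$ with the following properties.*

**(a)** *If $c_\beta\ne0$, then $w(\beta)=0$ and $2\le N(\beta)<2/\alpha$. If $\xi\sim-\xi$, then $N(\beta)$ is also even.*

**(b)** *$\Pi_{xe_n}=(\cdot-x)^n$. For all other populated $\beta$, almost surely $L\Pi_{x\beta}=\nabla\cdot F[\Pi_x]_\beta$.*

**(c)** *Almost surely,*
$$\Pi_x=\Gamma^*_{xy}\Pi_y+\Pi_x(y),\qquad \Gamma^*_{xy}=\Gamma^*_{xz}\Gamma^*_{zy},\qquad\Gamma^*_{xx}=\mathrm{id},$$
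*and $(\Gamma^*_{xy}-\mathrm{id})_\beta^\gamma=0$ unless $|\gamma|<|\beta|$. The entry $(\Gamma^*_{xy})_{e_n}^\gamma$ equals $\binom n{n'}(y-x)^{n-n'}$ if $\gamma=e_{n'}$ with $0\neq n'\le n$, and vanishes otherwise.*

**(d)** *For all $p<\infty$, writing $\|\cdot\|_p=\mathbb E^{1/p}|\cdot|^p$,*
$$\|\Pi_{x\beta}(y)\|_p\lesssim|x-y|^{|\beta|},\qquad\|(\Gamma^*_{xy})_\beta^\gamma\|_p\lesssim|x-y|^{|\beta|-|\gamma|}.$$
*The constants depend only on $\alpha,d,\beta,p$. In particular they do not depend on $\tau$.*

This is the main theorem of [GT] (Theorem 2.12 there). In the notation of that paper, $D^{(\mathbf 0)}=\mathsf S$ and $[\beta]=w+N$, and the homogeneity is $|\beta|+\alpha(1+w)$. It agrees with ours on populated indices. When $w=0$, their bound "$<2+\alpha$" reads $\alpha N<2$. Their $\Pi^-_{x\beta}$ is $F[\Pi_x]_\beta$ for the indices in the equation in (b).

The parity clause needs a comment. In [GT] it is derived from $\xi\sim-\xi$, which Remark 2.3 there asserts to follow from (A1) and (A2). That implication is false, and the appendix shows that the parity clause can fail without this symmetry. We therefore state it explicitly in (a). Nothing else uses it. The closability assumption of [GT] is not needed.

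### 1.2 Previous proofs, and what is new

General bounds on renormalised models were first proved with Feynman diagrams by Chandra and Hairer [CH]. The spectral gap method is due to Linares, Otto, Tempelmayr and Tsatsoulis [LOTT], for the multi-index model of [OSSW]. The proof in [GT] follows [LOTT], with an induction step that has thirteen stages and propagates fourteen estimates.

The most streamlined versions we know are those of Hairer and Steele [HS], Bailleul and Hoshino [BH], and Broux, Otto and Tempelmayr [BOT], all for semilinear equations. Each differentiates the *centred* model in the noise, expands the derivative to higher order, and runs reconstruction and Schauder arguments for that expansion. Bruned and Minguella [BM] showed that the proofs in [LOTT, HS, BH] all rest on versions of the same recentring map $\mathrm d\Gamma$.

Our proof removes this layer. It consists of two inductions, and the second does not feed back into the first.

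1. Section 3 proves one estimate, for an effective flux $F_r$ in which the scales below $r$ have been solved for. A scale $\rho<r$ contributes $\rho^{\alpha N-3}$. Seen from scale $r$, its fluctuation is small by averaging. Its mean is small by Taylor's formula, once a single number has been subtracted.
2. Section 4 proves the two estimates in (d). The identity $F[\Pi_x]=F_r[\phi]$, where $\phi$ is essentially $\Pi_x$ mollified at scale $r$, bounds all singular products at once. There is no distinction between $|\beta|<3$ and $|\beta|>3$.

Only explicit polynomials in $\omega$ are ever differentiated in the noise.

The effective flux and its flow equation are due, for SPDEs, to Kupiainen [Ku] and Duch [Du], following Polchinski [Po]. Chandra and Ferdinand [CF] developed a multi-index version. The stochastic bounds in [Du, CF] go through a hierarchy of flow equations for joint cumulants, which we do not need.

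To our knowledge, two steps are new: closing the flow with the spectral gap inequality (Lemma 3 and Proposition 5), and deducing the bounds on the centred model from it (Step 1 of §4.2). The substitution maps and the Schauder and Liouville arguments in Section 4 follow [LOT, LOTT]. The use of $O(d)$-invariance follows [GT]. No result of these papers is assumed.

## 2. Tools

Implicit constants never depend on $\tau$, on points or on scales.

### 2.1 Seminorms and kernels

Put $g^r(y)=r^{-D}g(r^{-1}\cdot y)$ and $g^r_x=g^r(\cdot-x)$. Then
$$\|g_x^r\|_H=r^{\alpha-3}\|g\|_H. \tag{1}$$
A *test function* is an element of $C_c^\infty(B(0,1))$. If $g$ is one, so is $\tilde g=(\partial^ng)(-\,\cdot)$, and
$$r^{|n|}\partial^n(g^r*f)(y)=\langle f,\tilde g^r_y\rangle. \tag{2}$$

For a smooth, possibly random, function $\phi$ and $k\in\mathbb N$ let
$$\|\phi\|_{k;x,r}=\max_{|n|\le k}\ \sup_{|y-x|\le kr}r^{|n|}\|\partial^n\phi(y)\|_k .$$
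Let $\mathrm T^j_x\phi=\sum_{|n|<j}\partial^n\phi(x)(\cdot-x)^n/n!$. For $\rho\le r$ and integers $j\ge0$,
$$\|\phi\|_{k;z,\rho}\le\|\phi\|_{k+j;x,r}\quad\text{if }|z-x|\le jr, \tag{3}$$
$$\|(1-\mathrm T_x^j)\phi\|_{k;x,\rho}\lesssim(\rho/r)^j\|\phi\|_{k+4j;x,r}. \tag{4}$$
For (4), apply the one-variable Taylor formula to $\varepsilon\mapsto\phi(x+(\varepsilon r)\cdot y)$ on $[0,\rho/r]$, and differentiate in $y$.

We use the following standard fact. If a function is smooth off the origin and homogeneous of degree $-\sigma>-D$, then its inverse Fourier transform is smooth off the origin and homogeneous of degree $\sigma-D$. In particular, $L$ has a locally integrable fundamental solution $K$ of degree $4-D$.

Fix an $O(d)$-invariant test function $\chi$ equal to $1$ near $0$. Set
$$K_r(y)=\chi(r^{-1}\cdot y)K(y),\qquad G_rf=K_r*\nabla\cdot f,\qquad G_0=0 .$$
The operator $G_r$ acts on all smooth vector fields and depends continuously on $r\ge0$. By scaling, there are test functions $\eta$ and (vector-valued) $\zeta$ such that
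$$LK_r=\delta-\eta^r,\qquad\textstyle\int\eta=1,\qquad r\partial_rG_rf=r^3\zeta^r*f. \tag{5}$$

### 2.2 Polynomials in the noise

A *noise polynomial* is a finite sum of expressions
$$X(\omega)=\int\prod_{i=1}^j\partial^{n_i}\omega_{l_i}(y_i)\,\mu(dy_1\cdots dy_j),$$
where $\mu$ is a compactly supported finite signed measure. Its gradient $X'$ with respect to $\omega$ is a compactly supported distribution. Put
$$|||X|||_p=\|X\|_p+\|X'\|_{L^p(H)}\in[0,\infty].$$
The Leibniz rule and Hölder's inequality give $|||XY|||_p\le|||X|||_{2p}|||Y|||_{2p}$.

The Fourier transform of $X'$ consists of directional derivatives of $X$. For polynomials of bounded degree, these are fixed linear combinations of values of $X$. Hence Minkowski's inequality for $|||\cdot|||_p$ applies to all sums and integrals of bounded degree that converge for each $\omega$.

It suffices to prove our estimates for $p\in\{2,4,8,\dots\}$, and we take $p$ of this form.

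**Lemma 2.** *We have $\mathbb E\omega=0$, and all local $C^k$ norms of $\omega$ have all moments. Every noise polynomial satisfies*
$$|||X|||_p\lesssim|\mathbb EX|+\|X'\|_{L^p(H)} .$$

*Proof.* Let $X$ be cylindrical with all moments, and put $Z=X-\mathbb EX$. For $p\geq4$, (A3) applied to $Z^{p/2}$ and Hölder's inequality give
$$\|Z\|_p^2\le\|Z\|_{p/2}^2+\tfrac{p^2}4\|\partial X/\partial\xi\|^2_{L^p(H)} .$$
By iteration, $\|Z\|_p\lesssim\|\partial X/\partial\xi\|_{L^p(H)}$.

Apply this to $j\tanh(\langle\xi,g\rangle/j)$ with $g$ Schwartz, and let $j\to\infty$. By Fatou's lemma the means stay bounded and $\langle\xi,g\rangle$ has all moments. Stationarity and Sobolev embedding then give the moments of the local norms of $\omega$. The vector $\mathbb E\omega$ is constant and $O(d)$-invariant, so it vanishes.

The integrand of a noise polynomial is cylindrical. It and its derivative are continuous in $(y_i)$, with values in $L^p$ and $L^p(H)$ respectively. So the inequality passes to the limit in Riemann sums. Finally, $\partial X/\partial\xi=\psi_\tau*X'$ and $|\hat\psi_\tau|\le1$. ∎

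The range of $\alpha$ allows us to fix $\kappa$ with
$$3-2\alpha<\kappa<\min\{3-\alpha,\ D/2\}. \tag{6}$$

**Lemma 3 (averaging).** *Let $\rho\le r$ and $A\ge1$. Let $f_z$ be a measurable family of random elements of $H$, with $f_z$ supported in $B(z,A\rho)$. Then*
$$\Big\|r^{-D}\int_{B(x,2r)}f_z\,dz\Big\|_{L^p(H)}\lesssim_A(\rho/r)^\kappa\sup_z\|f_z\|_{L^p(H)} .$$

*Proof.* We claim that
$$|(f_z,f_{z'})_H|\lesssim(\rho/|z-z'|)^{2\kappa}\|f_z\|_H\|f_{z'}\|_H .$$
By scaling we may take $\rho=1$. By Cauchy–Schwarz we may take $|z-z'|\ge8A$.

Let $\mathcal C$ be the inverse Fourier transform of $\Lambda^{-2s}$. It is homogeneous of degree $2s-D=2\alpha-6<-2\kappa$. Take $\tilde\chi\in C_c^\infty(B(0,2A))$ equal to $1$ on $B(0,A)$. Then, componentwise,
$$(f_z,f_{z'})_H=\langle f_z\otimes f_{z'},\Phi\rangle,\qquad\Phi(y,y')=\mathcal C(y-y')\tilde\chi(y-z)\tilde\chi(y'-z').$$
The function $\Phi$ has support of fixed size, and it and all its derivatives are $O(|z-z'|^{-2\kappa})$. Since $2s>-D$, the $L^2$ norm of $\Lambda(q)^s\Lambda(q')^s\hat\Phi(q,q')$ obeys the same bound. Cauchy–Schwarz in Fourier space proves the claim.

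Now expand the square of the $H$-norm of the integral, and use Minkowski's inequality in $L^{p/2}$. Since $2\kappa<D$,
$$r^{-2D}\iint_{B(x,2r)^2}(\rho/|z-z'|)^{2\kappa}\,dz\,dz'\lesssim(\rho/r)^{2\kappa}.\qquad∎$$

## 3. The effective flux

Let $c$ be any series satisfying the first condition in (a). Every term of $F$ contains a factor of order at least one. So for each smooth $\mathcal R$-valued $\phi$, the equation
$$F_r[\phi]=F\big[\phi+G_rF_r[\phi]\big] \tag{7}$$
has a unique solution, obtained by recursion on the order. Note that $F_0=F$.

For real-valued $\phi$, only indices $\gamma$ in the variables $\mathsf a,\mathsf b$ occur. The recursion shows the following.

* The coefficient $F_{r,\gamma}[\phi]$ is a finite sum of expressions built from $\phi$ and $\omega$ by products, derivatives and $G_r$. For fixed $\tau$, Lemma 2 therefore justifies the exchanges of $\mathbb E$ with limits, derivatives and integrals below.
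* The value $F_{r,\gamma}[\phi](y)$ depends only on $\phi$ and $\omega$ in $B(y,o(\gamma)r)$.
* $F$ maps series of weight $-1$ to series of weight $-1$. Assigning weight $-1$ to $\phi$, we see that $F_{r,\gamma}$ is homogeneous in $\phi$ of degree $m=m(\gamma)=w(\gamma)+1$. It vanishes if $m<0$.

We write $F_{r,\gamma}[\phi_1,\dots,\phi_m]$ for the associated symmetric multilinear map. Extending these maps multilinearly gives the solution of (7) for $\mathcal R$-valued $\phi$.

Write $\dot F_r=r\partial_rF_r$, and let $\mathrm d$ denote the derivative in the argument. For real-valued $\phi$,
$$\dot F_r[\phi]=\mathrm dF_r[\phi]\big(r^3\zeta^r*F_r[\phi]\big),\qquad\mathsf SF_r[\phi]=\mathrm dF_r[\phi]\,1 . \tag{8}$$
To see this, put $u=\phi+G_rF_r[\phi]$. By (7), $\mathrm dF_r[\phi]v$ is the unique solution $Y$ of
$$Y=\mathrm dF[u](v+G_rY).$$
Applying $r\partial_r$ to (7) gives this equation with $v=r^3\zeta^r*F_r[\phi]$. Applying $\mathsf S$ gives it with $v=1$, because $\mathsf S(F[u])=\mathrm dF[u](1+\mathsf Su)$.

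**Definition.** A family $(T_r)_{r>0}$ of random $m$-linear maps has *size* $r^\theta$ if for every $p$ there is $k$ such that
$$|||\langle T_r[\phi_1,\dots,\phi_m],g^r_x\rangle|||_p\lesssim r^\theta\,\|g\|_{C^k}\prod_i\|\phi_i\|_{k;x,r} \tag{9}$$
for all $x,r,\tau$, all test functions $g$, and all deterministic smooth $\phi_i$.

**Lemma 4 (random arguments).** *Suppose $F_{r,\gamma}$ has size $r^\theta$. Then (9), with a larger $k$, also holds for $F_{r,\gamma}$ in two further cases:*

1. *the $\phi_i$ are smooth functions whose values are noise polynomials of bounded degree, and their seminorms are formed with $|||\cdot|||_k$;*
2. *the $\phi_i$ are arbitrary random smooth functions, and the left side is measured in $\|\cdot\|_p$.*

*Proof.* Take $\tilde\chi$ as in Lemma 3, with $A=o(\gamma)+1$. On a fixed cube containing its support, expand in a Fourier series:
$$\tilde\chi(y)\phi_i(x+r\cdot y)=\sum_{j\in\mathbb Z^{1+d}}\lambda_{ij}E_j(y).$$
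By locality and continuity on $C^\infty$, the pairing in (9) equals
$$\sum_{j_1,\dots,j_m}\lambda_{1j_1}\cdots\lambda_{mj_m}\langle F_{r,\gamma}[\tilde E_{j_1},\dots,\tilde E_{j_m}],g_x^r\rangle,\qquad \tilde E_j(x+r\cdot y)=E_j(y).$$
Apply Hölder's inequality with all exponents equal to $(m+1)p$, and the Leibniz rule in case 1. The $\tilde E_j$ are deterministic, so (9) bounds the pairings by $r^\theta\|g\|_{C^k}$ times a fixed polynomial in the frequencies. By integration by parts, the norm of $\lambda_{ij}$ is bounded by any prescribed negative power of the frequency times a sufficiently high seminorm of $\phi_i$. So the sum converges and has the stated bound. ∎

**Proposition 5.** *One can choose $c$ as in (a) so that every $F_{r,\gamma}$ has size $r^{\alpha N(\gamma)-3}$.*

*Proof.* Write $N=N(\gamma)$, $m=m(\gamma)$ and $\theta=\alpha N-3$.

**Step 0: $N\le1$.** Here $F_{r,\gamma}$ does not involve $c$ and is homogeneous of degree $N$ in $\omega$. Put $\tilde\phi_i(y)=\phi_i(x+r\cdot y)$ and $\tilde\omega(y)=r^3\omega(x+r\cdot y)$. Rescaling (7) gives
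$$\langle F_{r,\gamma}[\phi;\omega],g^r_x\rangle=r^{-3}\langle F_{1,\gamma}[\tilde\phi;\tilde\omega],g\rangle .$$
For $N=0$, (9) follows because $F_{1,\gamma}$ is continuous on $C^\infty$.

For $N=1$, transpose the products, derivatives and convolutions that act on $\tilde\omega$. The right side becomes $\langle\omega,\tilde g^r_x\rangle$, where $\tilde g$ is supported in a fixed ball. Each $C^j$ norm of $\tilde g$ is bounded by a multiple of $\|g\|_{C^k}\prod_i\|\phi_i\|_{k;x,r}$ for some $k$. The same then holds for $\|\tilde g\|_H$, since $2s<D$. Lemma 2 and (1) give (9).

For $N\ge2$ we use induction on the order. Suppose that $c$ has been chosen, and the claim proved, in all orders below $o(\gamma)$.

**Step 1: one scale.** By (8),
$$\dot F_{r,\gamma}[\phi]=\sum_{\gamma'+\gamma''=\gamma}m(\gamma')\,F_{r,\gamma'}\big[r^3\zeta^r*F_{r,\gamma''}[\phi],\phi,\dots,\phi\big].$$
Both $\gamma'$ and $\gamma''$ have lower order. In particular, $\dot F_{r,\gamma}$ involves only constants that have already been chosen.

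By (2), (3) and the induction hypothesis, every $|||\cdot|||$-seminorm of the first argument is bounded by $r^{\alpha N(\gamma'')}$ times seminorms of its inputs. Lemma 4, applied to each term of the polarised sum, shows that $\dot F_{r,\gamma}$ has size $r^\theta$.

**Step 2: the counterterm.** We claim that there is a number $\ell_{r,\gamma}$ with
$$\mathbb EF_{r,\gamma}[\phi_1,\dots,\phi_m]=\ell_{r,\gamma}\nabla(\phi_1\cdots\phi_m) \tag{10}$$
whenever the $\phi_i$ are polynomials whose degrees sum to at most $2$.

By (A1), (A2) and (7), $\mathbb EF_{r,\gamma}$ commutes with translations and with $O(d)$. So it suffices to check (10) for monomials, at the origin. The variable $y_0$ has degree $4$ and does not occur.

* If the total degree is $0$ or $2$, both sides vanish, by the symmetry $O=-\mathrm{id}$.
* If it is $1$, we may take $\phi_1=\sum_{i\ge1}v_iy_i$ and all other arguments equal to $1$. The left side is then a linear function of $v\in\mathbb R^d$ that commutes with $O(d)$, hence a multiple of $v$.

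This proves (10). For $m=0$ we set $\ell_{r,\gamma}=0$.

Apply $r\partial_r$ to (10) with arguments $(y_1,1,\dots,1)$ and test against $\eta^r$. Since $\|y_1\|_{k;0,r}\lesssim r$, Step 1 gives
$$|\dot\ell_{r,\gamma}|\lesssim r^{\theta+1}=r^{\alpha N-2}. \tag{11}$$
Inserting the same arguments in the second identity of (8) gives
$$m\,\ell_{r,\gamma}=(\mathsf S\ell_r)_\gamma\qquad\text{for }m\ge2. \tag{12}$$
The right side involves only indices with the same $o$ and $N$, and with $m-1$ in place of $m$.

Since $N\ge2$, only the counterterm contributes to $F_{0,\gamma}$. Thus, for *all* smooth arguments,
$$F_{0,\gamma}[\phi_1,\dots,\phi_m]=\ell_{0,\gamma}\nabla(\phi_1\cdots\phi_m), \tag{13}$$
where $\ell_{0,\gamma}=-(\mathsf S^{m-1}c)_\gamma/m!$ for $m\ge1$.

As $\alpha$ is irrational, there are two cases.

* If $\alpha N>2$, then $c$ vanishes at this noise number, so $\ell_{0,\gamma}=0$. We integrate (11) from $0$.
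* If $\alpha N<2$, the limit $\ell_{\infty,\gamma}$ exists by (11). The difference $\ell_{\infty,\gamma}-\ell_{0,\gamma}$ depends only on constants already chosen. For $m=1$ we have $\ell_{0,\gamma}=-c_\gamma$, and we *define $c_\gamma$ by $\ell_{\infty,\gamma}=0$*. Then (12) and induction on $m$ give $\ell_{\infty,\gamma}=0$ for all $m$. We integrate (11) from $\infty$.

In both cases
$$|\ell_{r,\gamma}|\lesssim r^{\theta+1}. \tag{14}$$

Suppose that $\xi\sim-\xi$ and that the earlier constants vanish for odd noise number. Then $\omega\mapsto-\omega$ multiplies $\dot F_{r,\gamma}$ by $(-1)^N$. For odd $N$ this gives $\dot\ell_{r,\gamma}=0$ and hence $c_\gamma=0$. So (a) holds.

**Step 3: summing the scales.** Put
$$R_\rho[\phi_1,\dots,\phi_m]=\dot F_{\rho,\gamma}[\phi_1,\dots,\phi_m]-\dot\ell_{\rho,\gamma}\nabla(\phi_1\cdots\phi_m).$$
By Step 1 and (11), $R_\rho$ has size $\rho^\theta$. By (10), $\mathbb ER_\rho$ vanishes on polynomials of total degree at most $2$.

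Normalise $\|g\|_{C^k}$ and all $\|\phi_i\|_{k;x,r}$ to be at most $1$, for a large $k$. Let $X=\langle F_{r,\gamma}[\phi],g_x^r\rangle$. By (13) and $\int\eta^\rho_z\,dz=1$,
$$X=\ell_{r,\gamma}\langle\nabla(\phi_1\cdots\phi_m),g^r_x\rangle+\int_0^r\frac{d\rho}\rho\ r^{-D}\!\int_{B(x,2r)}Y_{\rho,z}\,dz,$$
where $Y_{\rho,z}=\langle R_\rho[\phi],r^Dg^r_x\eta^\rho_z\rangle$. The first term is deterministic, and it is $O(r^\theta)$ by (14).

The product $r^Dg_x^r\eta_z^\rho$ equals $\tilde g_z^\rho$ for a test function with $\|\tilde g\|_{C^k}\lesssim1$. Hence (3) and (9) give $|||Y_{\rho,z}|||_p\lesssim\rho^\theta$. By locality, $Y'_{\rho,z}$ is supported in $B(z,(o(\gamma)+1)\rho)$. Lemma 3 therefore yields
$$\|X'\|_{L^p(H)}\lesssim\int_0^r(\rho/r)^\kappa\rho^\theta\,\frac{d\rho}\rho\lesssim r^\theta,$$
because $\theta+\kappa\ge2\alpha-3+\kappa>0$ by (6).

For the mean, split each $\phi_i$ into its Taylor monomials at $z$ of degrees $j=0,1,2$ and the remainder $(1-\mathrm T_z^3)\phi_i$. In the seminorms at $(z,\rho)$, these pieces are $O((\rho/r)^j)$ and $O((\rho/r)^3)$ respectively, by (3) and (4). Expand $\mathbb EY_{\rho,z}$ multilinearly. The terms made of monomials of total degree at most $2$ vanish. Every other term is $O((\rho/r)^3\rho^\theta)$. Since $\theta+3=\alpha N>0$,
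$$|\mathbb EX|\lesssim r^\theta+\int_0^r(\rho/r)^3\rho^\theta\,\frac{d\rho}\rho\lesssim r^\theta .$$
Lemma 2 now gives (9). ∎

We fix this $c$. The assumptions on the noise will not be used again in the proof.

## 4. The centred model

### 4.1 Substitutions

Call a family $\pi=(\pi^{(n)})_{n\in\mathbb N_0^{1+d}}$ in $\mathsf T^*$ *admissible* if $\pi^{(n)}_\beta=0$ unless $|n|<|\beta|$. Define $\Gamma=\Gamma[\pi]$ multiplicatively on monomials by
$$\Gamma\mathsf a_k=\mathsf a_k(\pi^{(0)}),\qquad\Gamma\mathsf b_k=\mathsf b_k(\pi^{(0)}),\qquad\Gamma\mathsf p_n=\mathsf p_n+\pi^{(n)} .$$
Let $\Gamma_\beta^\gamma$ be the $\beta$-coefficient of the image of the monomial $\gamma$.

Multiplying out shows that $(\Gamma-\mathrm{id})_\beta^\gamma$ is a universal linear combination of products
$$\pi^{(n_1)}_{\beta_1}\cdots\pi^{(n_j)}_{\beta_j},\qquad j\ge1,\quad\beta=\gamma'+\beta_1+\dots+\beta_j .$$
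Here $\gamma'$ arises from $\gamma$ by deleting one factor $\mathsf p_{n_i}$ for each $n_i\neq0$, and raising the index of one factor $\mathsf a$ or $\mathsf b$ for each $n_i=0$. Consequently
$$|\beta|-|\gamma|=\sum_i(|\beta_i|-|n_i|)>0,\qquad o(\beta)-o(\gamma)=\sum_io(\beta_i). \tag{15}$$
Also $w(\beta)=w(\gamma)$ and $N(\beta)\ge N(\gamma)$.

For fixed $\beta$, only finitely many $(\beta_i,n_i)$ and $\gamma$ occur. So $\Gamma$ extends to an algebra endomorphism of $\mathcal R$. It preserves $\mathsf T^*$, by the relations for $w$ and $N$ and because $\Gamma\mathsf p_n\in\mathsf T^*$.

Since $\mathsf S$ is a derivation, $\mathsf f\mapsto\mathsf f(\pi^{(0)})$ is multiplicative. It therefore agrees with $\Gamma$ on $\mathbb R[[\mathsf a,\mathsf b]]$. The binomial formula then gives $\Gamma(\mathsf f(u))=\mathsf f(\Gamma u+\pi^{(0)})$. It follows that
$$\Gamma F[u]=F[\Gamma u+\pi^{(0)}],\qquad\Gamma[\pi]\,\Gamma[\tilde\pi]=\Gamma\big[\pi+\Gamma[\pi]\tilde\pi\big]. \tag{16}$$
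The family $\pi+\Gamma[\pi]\tilde\pi$ is again admissible, by (15).

### 4.2 Proof of Theorem 1

By induction on the order, we construct smooth $\Pi_x$ and admissible $\pi_{xy}$ satisfying (b) and
$$\Pi_x=\Gamma[\pi_{xy}]\Pi_y+\pi_{xy}^{(0)}, \tag{17}$$
$$\|\Pi_{x\beta}(y)\|_p\lesssim|x-y|^{|\beta|},\qquad\|\pi^{(n)}_{xy\beta}\|_p\lesssim|x-y|^{|\beta|-|n|}. \tag{18}$$

In order zero, take $\Pi_{xe_n}=(\cdot-x)^n$. Put $\pi^{(n')}_{xy\,e_n}=\binom n{n'}(y-x)^{n-n'}$ for $n'\le n$, $n'\ne n$, and zero otherwise. Then (17) is the binomial formula.

Suppose that everything has been constructed in orders below $o\ge1$. Temporarily set all other components to zero, and write $\Gamma=\Gamma[\pi_{xy}]$. This does not affect $F[\Pi_x]$ in orders up to $o$. By (15), (18) and Hölder's inequality,
$$\|\Gamma_\beta^\gamma\|_p\lesssim|x-y|^{|\beta|-|\gamma|}. \tag{19}$$

**Step 1: the flux.** Put $\phi=\Pi_x-G_rF[\Pi_x]$. Uniqueness in (7) gives the key identity $F[\Pi_x]=F_r[\phi]$. In components,
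$$F[\Pi_x]_\beta=\sum_{\gamma+\beta_1+\dots+\beta_{m(\gamma)}=\beta}F_{r,\gamma}[\phi_{\beta_1},\dots,\phi_{\beta_{m(\gamma)}}].$$
If $o(\beta)\le o$, then every $\beta_i$ has order below $o$. We claim that $\|\phi_{\beta_i}\|_{k;x,r}\lesssim r^{|\beta_i|}$ for all $k$.

* If $N(\beta_i)\ge1$, then $L\Pi_{x\beta_i}=\nabla\cdot F[\Pi_x]_{\beta_i}$, where both sides vanish if $\beta_i$ is not populated. So $\phi_{\beta_i}=\eta^r*\Pi_{x\beta_i}$ by (5). The claim follows from (2) and (18).
* If $N(\beta_i)=0$, then $\Pi_{x\beta_i}$ and $F[\Pi_x]_{\beta_i}$ are deterministic polynomials in $\cdot-x$. They are homogeneous of degrees $|\beta_i|$ and $|\beta_i|-3$, or zero. The claim follows by scaling.

Since $\alpha N(\gamma)+\sum_i|\beta_i|=|\beta|$, Proposition 5 and Lemma 4 give, for every fixed test function $g$,
$$\|\langle F[\Pi_x]_\beta,g^r_x\rangle\|_p\lesssim r^{|\beta|-3}\qquad(o(\beta)\le o).$$

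By (16) and (17), $F[\Pi_x]_\beta=\sum_\gamma\Gamma_\beta^\gamma F[\Pi_y]_\gamma$. Each contributing $\gamma$ has order at most $o$. It has weight $-1$, so it contains $\mathsf b_0$ or some $\mathsf p_n$. Thus $\alpha\le|\gamma|\le|\beta|$, and (19) yields
$$\|\langle F[\Pi_x]_\beta,g^r_y\rangle\|_p\lesssim r^{\alpha-3}(r+|x-y|)^{|\beta|-\alpha}. \tag{20}$$

**Step 2: integration.** Let $\beta$ be populated of order $o$. Write $f=F[\Pi_x]_\beta$, $\lambda=|\beta|\notin\mathbb Z$ and $j=\lceil\lambda\rceil$. Define
$$\Pi_{x\beta}=\int_0^\infty(1-\mathrm T_x^j)v_\rho\,\frac{d\rho}\rho,\qquad v_\rho=\rho^3\zeta^\rho*f .$$
By (2) and (20), $\|v_\rho\|_{k;x,\rho}\lesssim\rho^\lambda$. So (4) gives
$$\|(1-\mathrm T^j_x)v_\rho\|_{k;x,r}\lesssim(r/\rho)^j\rho^\lambda\qquad(\rho\ge r). \tag{21}$$
By (21) and Sobolev embedding, the integral over $\rho\geq1$ converges almost surely in $C^\infty$. The integral over $\rho\leq1$ is the smooth function $(1-\mathrm T^j_x)G_1f$.

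For $\rho\le r=|x-y|$, (20) gives
$$\|(1-\mathrm T_x^j)v_\rho(y)\|_p\lesssim\rho^\alpha r^{\lambda-\alpha}+\sum_{|n|<\lambda}\rho^{\lambda-|n|}r^{|n|}.$$
Integrating this bound and (21) proves the first estimate in (18).

To check the equation, put $j'=\max\{j-4,0\}$. By (5),
$$L(1-\mathrm T_x^j)G_rf=(1-\mathrm T_x^{j'})(\nabla\cdot f-\eta^r*\nabla\cdot f).$$
By (20), $\|\eta^r*\nabla\cdot f\|_{k;x,r}\lesssim r^{\lambda-4}$. Letting $r\to0$ in this bound shows that $\mathrm T_x^{j'}\nabla\cdot f=0$. By (4), at any fixed point $(1-\mathrm T_x^{j'})(\eta^r*\nabla\cdot f)$ is $O(r^{\lambda-4-j'})$ in $L^p$, so it tends to $0$ as $r\to\infty$. Hence $L\Pi_{x\beta}=\nabla\cdot f$.

**Step 3: recentring.** Let $v=(\Pi_x-\Gamma\Pi_y)_\beta$, now including the components of $\Pi$ just constructed. By (19) and the bound on $\Pi$,
$$\|v(z)\|_p\lesssim(|x-y|+|z-y|)^\lambda. \tag{22}$$
Since $F[\Pi_x]_\beta=(\Gamma F[\Pi_y])_\beta$, the equations (b) give
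$$Lv=\sum_{N(\gamma)=0}\Gamma_\beta^\gamma\big(\nabla\cdot F[\Pi_y]_\gamma-L\Pi_{y\gamma}\big).$$
This is a polynomial of degree less than $\lambda$. For $|n|>\lambda$ we thus have $L\partial^nv=0$, and so $\partial^nv=\partial^n\eta^r*v$ by (5). By (22), the right side tends to $0$ in $L^p$ as $r\to\infty$. Therefore, almost surely,
$$v=\sum_{|n|<\lambda}\pi^{(n)}_{xy\beta}(\cdot-y)^n,$$
and we take this as the definition of the new coefficients $\pi^{(n)}_{xy\beta}$.

The coefficients of the polynomial $z\mapsto v(y+|x-y|\cdot z)$ are fixed linear combinations of finitely many of its values. So (22) gives the second estimate in (18). If $x=y$, then inductively $\Gamma=\mathrm{id}$ and $v=0$.

By (15), inserting the new coefficients leaves the rows of $\Gamma$ of order below $o$ unchanged. In the row $\beta$ it changes only columns of order zero. The populated ones are the $e_n$, where it adds $\pi^{(n)}_{xy\beta}$. Hence (17) holds in order $o$, and the induction is complete.

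**Conclusion.** Set $\Gamma^*_{xy}=\Gamma[\pi_{xy}]$, restricted to $\mathsf T^*$. Part (a) is in Proposition 5, part (b) is Step 2, and part (d) is (18) and (19).

Evaluating (17) at $y$ gives $\pi_{xy}^{(0)}=\Pi_x(y)$, which proves the first identity in (c). Triangularity is (15). The rows $e_n$ are given by the choice in order zero.

Finally, (17) determines an admissible family uniquely. Indeed, as in Step 3, its $\beta$-component expresses $\sum_n\pi^{(n)}_\beta(\cdot-y)^n$ through $\Pi$ and coefficients of lower order. By (16), the family $\pi_{xz}+\Gamma^*_{xz}\pi_{zy}$ satisfies (17) for the pair $(x,y)$. Hence $\Gamma^*_{xy}=\Gamma^*_{xz}\Gamma^*_{zy}$. The zero family satisfies (17) for $(x,x)$, so $\Gamma^*_{xx}=\mathrm{id}$. ∎

## Appendix. The parity clause needs a symmetry assumption

This appendix is not used in the proof of Theorem 1.

**Proposition 6.** *Let $d=1$, $\alpha\in(\frac14,\frac23)\setminus\mathbb Q$ and $\tau>0$. There is a noise satisfying (A1)–(A3), with closable derivative, that has the following property. If $c$ is supported on $\{w=0,\ 1\le N<2/\alpha\}$ and admits $\Pi$ as in (b) and (d), then the coefficient of $\mathsf b_1^3$ in $c$ is nonzero.*

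*Proof.* **Uniqueness of $c$.** Suppose two such pairs $(c,\Pi)$ and $(\tilde c,\tilde\Pi)$ agree below order $o$. Take $\gamma$ of order $o$ in the stated set, and put $\beta=\gamma+e_{(0,2)}$. Then
$$L(\Pi_{x\beta}-\tilde\Pi_{x\beta})=-2(c_\gamma-\tilde c_\gamma).$$
Test against $\eta_x^r$ and let $r\to\infty$. Since $|\beta|<4$, we get $c_\gamma=\tilde c_\gamma$. Every difference $\Pi_{x\beta}-\tilde\Pi_{x\beta}$ of order $o$ now solves $Lv=0$. As in Step 3 of §4.2, it is a polynomial of degree below $|\beta|$, so it vanishes by (d). It therefore suffices to consider the $c$ of Proposition 5.

**The noise.** Let $\xi^G$ be centred Gaussian with covariance $(\cdot,\cdot)_H$, and let $\mathcal W$ be an independent white noise. Put
$$\xi=\tfrac12\xi^G+\varrho*V,\qquad V=\cos(\psi_1*\mathcal W),$$
where $\hat\varrho\in C_c^\infty(\mathbb R^2\setminus\{0\})$ is real and odd in each coordinate. Then (A1) and (A2) hold. The Gaussian Poincaré inequality in $(\xi^G,\mathcal W)$ gives (A3) with constant $\frac14+\sup|\hat\varrho|^2\Lambda^{2s}$. This is at most $1$ after multiplying $\varrho$ by a small number. Closability follows from that for $\xi^G$, conditionally on $\mathcal W$.

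Put $C_{ij}=\psi_2(y^i-y^j)$ and $t=e^{-\psi_2(0)}$. The third cumulant of $V$ is
$$t^{3/2}\Big(\prod_{i<j}\cosh C_{ij}-\prod_{i<j}\sinh C_{ij}-\sum_{i<j}\cosh C_{ij}+2\Big).$$
This is a Schwartz function of the differences. On the diagonal it equals $\frac14t^{1/2}(t-1)^3(t+3)\neq0$. So its spectral density $S$ on $P=\{q^1+q^2+q^3=0\}$ is continuous and not identically zero. It is also real, symmetric, and invariant under both coordinate reflections.

**The constant.** By (7), the coefficient of $\mathsf b_1^3$ in $F_r[\phi]$ is
$$\omega\,G_r(\omega\,G_r(\omega\phi))-c_{\mathsf b_1^3}\,\partial_1\phi+\text{terms linear in }\omega .$$
The symbol of $G_r$ is $M(q)(1-\hat\eta(r\cdot q))$, where $M(q)=iq_1/(iq_0+q_1^4)$. Write $M_1=\partial M/\partial q_1$. Take $\phi=y_1$ and use $\ell_\infty=0$ to get
$$c_{\mathsf b_1^3}=-i\int_P\big(M_1(q^1)M(-q^3)+M(q^1)M_1(-q^3)\big)\,S\prod_{j}(\hat\psi_\tau\hat\varrho)(q^j).$$
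Since $M(-q)=\overline{M(q)}$, symmetrisation turns this into
$$c_{\mathsf b_1^3}=\frac13\int_PW\,S\prod_j(\hat\psi_\tau\hat\varrho)(q^j),\qquad W=\operatorname{Im}\sum_{j\ne l}M_1(q^j)\overline{M(q^l)} .$$
The rational function $W$ is odd under each coordinate reflection. It is not identically zero, since $W=-3\varepsilon^{-4}+O(\varepsilon^{-3})$ at $q^1=(0,\varepsilon)$, $q^2=(1,1)$. So we can choose $(q^1,q^2,q^3)\in P$ with $WS\ne0$ and all six coordinates nonzero.

The constant $c_{\mathsf b_1^3}$ is a cubic form in $\hat\varrho$. Evaluate its polarisation at $\hat\varrho_1,\hat\varrho_2,\hat\varrho_3$, where $\hat\varrho_j$ is a narrow nonnegative bump at $q^j$, extended to be odd in each coordinate. Only the neighbourhoods of the four simultaneous reflections of the triple contribute. Their contributions are equal and nonzero. Hence the cubic form is nonzero for some $\varrho$. ∎
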